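\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Domains and targets of $\varepsilon$-isometries]
{\bf $\varepsilon$-isometries without isometric embeddings: arbitrary domains and nonreflexive targets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every real Banach space $X$ of dimension at least two, separable or not, admits $(1+\varepsilon)$-bi-Lipschitz $\varepsilon$-isometries, for all $\varepsilon>0$, into one strictly convex Banach space that contains no isometric copy of $X$. This extends the example $X=\ell_2$ of Sun and Zhang to all possible domains. The error can be bounded by any prescribed continuous positive function of the distance that is at least linear near $0$, and this is optimal. For each finite-dimensional $X$ we determine the Banach spaces that can be renormed to serve as the target; among separable spaces they are exactly the nonreflexive ones. We also show that the Euclidean plane and $\ell_1$, with their usual norms, already give a counterexample to the problems of Cheng and Zhou.
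\end{abstract}

\keywords{$\varepsilon$-isometries, isometries, Lipschitz-free spaces, renormings, reflexivity}
\subjclass{46B04, 46B03, 46B20}

\maketitle

\section{introduction}

All Banach spaces in this paper are real. Given $\eps\geq0$, an \emph{$\eps$-isometry} from a Banach space $X$ into a Banach space $Y$ is a map $f$ such that
\[
 \big|\|f(x)-f(y)\|-\|x-y\|\big|\leq\eps,\qquad x,y\in X.
\]
An \emph{isometry}, or isometric embedding, is a $0$-isometry. It need not be linear or surjective.

\emph{Isometries and linear isometries}\quad
Surjective isometries are affine by the theorem of Mazur and Ulam \cite{ma}. Non-surjective ones need not be, but Godefroy and Kalton \cite{gode}, building on work of Figiel \cite{figiel}, proved that they can be replaced by linear ones when the domain is separable.

\begin{theorem}[Godefroy--Kalton]\label{thm:GK}
If a separable Banach space $X$ embeds isometrically into a Banach space $Y$, then there is a linear isometry from $X$ into $Y$.
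\end{theorem}

\emph{$\eps$-Isometries and isometries}\quad
The study of $\eps$-isometries goes back to Hyers and Ulam \cite{hy}. A surjective $\eps$-isometry lies within $2\eps$ of an affine isometry, by a theorem of Omladi\v{c} and \v{S}emrl \cite{om}. Without surjectivity one still obtains an isometry into the bidual \cite{cheng}.

\begin{theorem}[Cheng--Zhou]\label{thm:CZ}
If there is an $\eps$-isometry from $X$ into $Y$, then $X$ is linearly isometric to a subspace of $Y^{**}$.
\end{theorem}

Cheng and Zhou asked whether $X$ must embed isometrically into $Y$ itself \cite[Problems 1 and 2]{cheng}; see also \cite[Problem 19]{bt}. Sun and Zhang \cite{sz} recently gave a counterexample.

\begin{theorem}[Sun--Zhang]\label{thm:SZ}
Let $X=\ell_2$. There is a separable space $Y$ with the Schur property such that $X$ does not embed isometrically into $Y$, although for each $\eps>0$ some uniformly continuous map $f:X\to Y$ satisfies
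\[
 0\leq\|f(x)-f(y)\|-\|x-y\|\leq\eps,\qquad x,y\in X.
\]
\end{theorem}

Their space $Y$ is a Lipschitz-free space, and the obstruction is that $X$ fails the Schur property. The argument therefore does not apply to $\ell_1$ or to finite-dimensional domains, and the maps it produces are not Lipschitz. It also leaves the following questions of Dai and Dong unanswered.

\begin{problem}\label{problem1}\cite[Problem 4.8(ii)]{dd}
For which spaces $X$ does the existence of an $\eps$-isometry $X\to Y$ imply that of an isometry, whatever $Y$ is? For which $Y$ is this so, whatever $X$ is?
\end{problem}

\begin{problem}\label{problem2}\cite[part of Problem 4.8(iii)]{dd}
If $X$ admits an $\eps$-isometry into a strictly convex space, must $X$ be strictly convex?
\end{problem}

Call a function $\varphi:(0,\infty)\to[0,\infty)$ \emph{admissible} if
\[
 \inf_{0<t\leq R}\varphi(t)/t>0\qquad\text{for every }R>0.
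\]
Examples are $\min\{1,t\}$ and $te^{-t}$. A map $f$ from a metric space $(M,d)$ into $Y$ is a \emph{$\varphi$-embedding} if
\[
 0\leq\|f(x)-f(y)\|-d(x,y)\leq\varphi(d(x,y)),\qquad x\neq y.
\]
A pair $(X,Y)$ of Banach spaces is a \emph{$\varphi$-counterexample} if there is an $\eps\varphi$-embedding $X\to Y$ for every $\eps>0$, but no isometry $X\to Y$. For $\varphi(t)=\min\{1,t\}$, an $\eps\varphi$-embedding is an $\eps$-isometry that is $(1+\eps)$-Lipschitz and has a $1$-Lipschitz inverse.

Our main result is the following, where $\F(M)$ is the Lipschitz-free space over $M$.

\begin{theorem}\label{thm:main}
Let $M$ be an infinite metric space, let $\varphi$ be admissible, and let $\E$ be a countable family of Banach spaces of dimension at least two. There is a strictly convex Banach space $Y$, isomorphic to $\ell_1(\F(M))$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $\eps>0$ there is an $\eps\varphi$-embedding of $M$ into $Y$;
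\item no member of $\E$ embeds isometrically into $Y$.
\end{enumerate}
\end{theorem}

For continuous $\varphi$, admissibility is also necessary (Remark~\ref{rem:sharp}). The theorem solves the first half of Problem~\ref{problem1} and answers Problem~\ref{problem2} negatively.

\begin{corollary}\label{cor:domain}
A Banach space $X$ admits an $\eps$-isometry into some Banach space $Y$ containing no isometric copy of $X$ if and only if $\dim X\geq2$. In that case $Y$ can be chosen strictly convex, of the same density character as $X$, and with whichever of the following properties we prescribe:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(X,Y)$ is a $\varphi$-counterexample, for a given admissible $\varphi$;
\item $Y$ has the Schur property, and there are maps $X\to Y$ as in Theorem~\ref{thm:SZ}.
\end{enumerate}
\end{corollary}

For finite-dimensional domains we determine all possible targets up to isomorphism.

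\begin{theorem}\label{thm:target}
Let $2\leq\dim X<\infty$, let $Y$ be any Banach space, and let $\varphi$ be admissible. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some equivalent norm on $Y$ and some $\eps>0$, there is an $\eps$-isometry $X\to Y$ but no isometry.
\item $Y$ is not reflexive, and under some equivalent norm it contains no isometric copy of $X$.
\item For some equivalent norm on $Y$, the pair $(X,Y)$ is a $\varphi$-counterexample.
\end{enumerate}
If these conditions hold and $Y$ contains $(1+\eta)$-isomorphic copies of $X$ for all $\eta>0$, then the norm in \textup{(iii)} can be taken arbitrarily close to the given one.
\end{theorem}

The second condition in (ii) is usually automatic, though not always (Remark~\ref{rem:limits}). This gives an isomorphic answer to the second half of Problem~\ref{problem1} for a large class of spaces. Both parts of the next corollary apply to every separable space and to $\ell_\infty$.

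\begin{corollary}\label{cor:target}
\textup{(a)} Suppose $Y$ has an equivalent strictly convex norm. Then $Y$ is reflexive if and only if, for every equivalent norm on $Y$, every Banach space admitting an $\eps$-isometry into $Y$ embeds isometrically into $Y$.

\textup{(b)} Suppose $Y$ has a bounded linear injection into some $c_0(\Gamma)$. If $Y$ is not reflexive, the conditions of Theorem~\ref{thm:target} hold for every $X$ with $2\leq\dim X<\infty$, and for Euclidean $X$ the norms in \textup{(iii)} are dense among the equivalent norms on $Y$.
\end{corollary}

For infinite-dimensional domains nonreflexivity of the target is not enough (Remark~\ref{rem:limits}), but we have the following.

\begin{theorem}\label{thm:sep}
Let $X$ and $Y$ be separable, with $\dim X\geq2$, and let $\varphi$ be admissible. Suppose that $Y$ contains an isomorphic copy of $X\oplus Z$, where $\dim Z^{**}/Z=\infty$. Then $Y$ has an equivalent strictly convex norm for which $(X,Y)$ is a $\varphi$-counterexample.
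\end{theorem}

Thus, if $X$ is $c_0$, $\ell_1$, $L_1[0,1]$ or $C[0,1]$, the target can be a renorming of $X$ itself. Finally, there are counterexamples that need no renorming.

\begin{theorem}\label{thm:l1}
Let $\varphi(t)=\min\{1,t\}$, and give $\ell_1$ its usual norm. A finite-dimensional space $X$ admits an $\eps$-isometry into $\ell_1$ if and only if it is linearly isometric to a subspace of an $L_1$-space. It then admits $\eps\varphi$-embeddings into $\ell_1$ for all $\eps>0$. In particular, $(\ell_2^d,\ell_1)$ is a $\varphi$-counterexample for every $d\geq2$.
\end{theorem}

The use of Lipschitz-free spaces for this problem, and the gauge in the proof of Corollary~\ref{cor:domain}(b), come from \cite{sz}. Our obstruction is different: we perturb the norm so that its restrictions to segments have too many corners. The suprema over finite sets in Lemma~\ref{lem:directions} and the use of a $\sigma$-discrete base in Lemma~\ref{lem:free} are adapted from renorming theory \cite{troy,motv}. The gluing over annuli in Lemma~\ref{lem:glue} is a standard device; see \cite{baudier,oo}. A linear forerunner of Theorems~\ref{thm:target} and~\ref{thm:sep} is Klee's construction of strictly convex spaces with quotients that are not strictly convex \cite{klee}.

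\section{preliminaries}

Let $M$ be a metric space with a base point $0$. The real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant, form the space $\Lip_0(M)$. The space $\F(M)$ is the closed span in $\Lip_0(M)^*$ of the evaluations $\delta(x)$, $x\in M$. We have $\F(M)^*=\Lip_0(M)$ and $\|\delta(x)-\delta(y)\|=d(x,y)$. Completing $M$ does not change $\F(M)$. For $K\subset M$ with $0\in K$, we identify $\F(K)$ with $\overline{\spn}\,\delta(K)$. We need the following intersection theorem.

\begin{theorem}\cite[Theorem 2.1]{appp}\label{thm:inter}
If $M$ is complete and $(K_i)$ is a family of closed subsets containing $0$, then $\bigcap_i\F(K_i)=\F(\bigcap_iK_i)$.
\end{theorem}

Equivalent norms extend from subspaces with the same constants. Indeed, if $N$ is a norm on a subspace $W\subset Y$ and $a\|\cdot\|\leq N\leq b\|\cdot\|$, then
\begin{equation}\label{eq:extend}
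 y\longmapsto\inf_{w\in W}\big(N(w)+b\|y-w\|\big)
\end{equation}
is a norm on $Y$ that extends $N$ and satisfies the same inequalities.

We say that a family of seminorms on $Y$ \emph{separates directions} if, for all linearly independent $u,v\in Y$, it has two members whose restrictions to the segment $[u,v]$ are linearly independent functions. We record two simple facts.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item If $h,h'$ are linearly independent functionals on $\spn\{u,v\}$, then $|h|$ and $|h'|$ are linearly independent on every nondegenerate subsegment of $[u,v]$. Indeed, both functionals have constant sign on a smaller subsegment, and this subsegment spans the plane. In particular, if functionals $h_n$ separate the points of $Y$, then $(|h_n|)$ separates directions.
\item If $\dim Y\geq2$, a family that separates directions has no common zero $w\neq0$. Otherwise all its members would be constant on every segment $[u,u+w]$.
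\end{enumerate}

For a convex Lipschitz function $g$ on $[0,1]$, the \emph{jump} of $g$ at $s\in(0,1)$ is $g'_+(s)-g'_-(s)$. Let $\nu_g(\tau)$ be the number of points where the jump is at least $\tau$. The jumps have a finite sum, so dominated convergence gives
\begin{equation}\label{eq:jumps}
 \tau\nu_g(\tau)\leq\sum_s\min\{\tau,\,g'_+(s)-g'_-(s)\}\longrightarrow0\qquad(\tau\downarrow0).
\end{equation}

\section{The renorming}

\begin{lemma}\label{lem:corners}
Let $(Y,\|\cdot\|)$ be a Banach space and $(p_n)_{n\geq1}$ a sequence of seminorms with $p_n\leq\|\cdot\|$. Let $\varphi$ be admissible, let $0<\eta\leq1$, and let $\E$ be a countable family of separable Banach spaces of dimension at least two. There is a norm $|\cdot|$ on $Y$, with $\|\cdot\|\leq|\cdot|\leq(1+\eta)\|\cdot\|$, that has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y\neq0$, $\eps>0$ and $\sup_np_n(y)\leq\min\{1,\eps\|y\|\}$, then $|y|-\|y\|\leq\eps\varphi(\|y\|)$.
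\item On any subspace of $(Y,|\cdot|)$ that is linearly isometric to a member of $\E$, each $p_n$ is a constant multiple of $|\cdot|$.
\item If $(p_n)$ separates directions, then $(Y,|\cdot|)$ is strictly convex and no member of $\E$ embeds isometrically into it.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a countable dense set $D_E$ in each $E\in\E$. Let $g_1,g_2,\dots$ list the constant function $1$ on $[0,1]$ and all the functions
\[
 s\longmapsto\|(1-s)u+sv\|_E,\qquad E\in\E,\quad u,v\in D_E.
\]
By \eqref{eq:jumps} there are integers $N_m\geq m$ such that
\begin{equation}\label{eq:few}
 \nu_{g_j}(4^{-m}/N_m)\leq N_m/m,\qquad j\leq m.
\end{equation}
For $0<t\leq1$ put
\[
 \kappa(t)=\min\Big\{\eta,\ \inf_{0<r\leq1/t}\varphi(r)/r\Big\}.
\]
This function is positive and nondecreasing. Define
\begin{equation}\label{eq:norm}
 |y|=\|y\|+\sum_{n,m\geq1}\frac{2^{-n-m}}{N_m}\sum_{i=1}^{N_m}
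 \kappa\Big(\frac i{N_m}\Big)\Big(p_n(y)-\frac i{N_m}\|y\|\Big)_+ .
\end{equation}
The coefficients have sum at most $\eta\leq1$, and
\[
 (p_n(y)-t\|y\|)_+=\max\{p_n(y),t\|y\|\}-t\|y\|.
\]
Hence $|\cdot|$ is a nonnegative multiple of $\|\cdot\|$ plus the sum of the seminorms $\max\{p_n,\frac i{N_m}\|\cdot\|\}$, taken with the coefficients in \eqref{eq:norm}. So it is a norm, and it satisfies the stated bounds.

In the situation of (a), a term with $t=i/N_m$ can be nonzero only if $t\|y\|<1$. In that case
\[
 \kappa(t)(p_n(y)-t\|y\|)_+\leq\eps\kappa(t)\|y\|\leq\eps\varphi(\|y\|).
\]
Summing proves (a).

\emph{Claim.} Let $u,v\in Y$ be linearly independent, and put $y_s=(1-s)u+sv$. If $|y_s|=g_j(s)$ on $[0,1]$ for some $j$, then each ratio $p_n/\|\cdot\|$ is constant on $[u,v]$.

Fix $n$, and put $P(s)=p_n(y_s)$, $Q(s)=\|y_s\|$ and $\rho=P/Q$. Suppose that the Lipschitz function $\rho$ is not constant. Then there is $s_0\in(0,1)$ at which $P$ and $Q$ are differentiable and $\rho'(s_0)\neq0$. The right derivative of a convex function is continuous at each point of differentiability. So there are $c>0$ and an open interval $I\subset(0,1)$ containing $s_0$ such that
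\[
 |P'_+(s)-\rho(s)Q'_+(s)|\geq c,\qquad s\in I.
\]
The set $\rho(I)$ contains an interval $[\alpha,\beta]$ with $0<\alpha<\beta\leq1$. If $s\in I$ and $\rho(s)=t$, the jump of $\max\{P,tQ\}$ at $s$ is
\[
 \max\{P'_+(s),tQ'_+(s)\}-\min\{P'_-(s),tQ'_-(s)\}
 \geq|P'_+(s)-tQ'_+(s)|\geq c.
\]
Adding convex functions cannot decrease a jump. Each number $i/N_m\in[\alpha,\beta]$ therefore gives a point at which $g_j$ has a jump of at least $c\,2^{-n-m}\kappa(\alpha)/N_m$, and different $i$ give different points. For large $m$ this bound exceeds $4^{-m}/N_m$. Then \eqref{eq:few} yields
\[
 (\beta-\alpha)N_m-1\leq N_m/m,
\]
which is false for large $m$. The Claim follows.

Let $E\in\E$ and let $T:E\to(Y,|\cdot|)$ be a linear isometry. By the Claim and homogeneity, $p_n/\|\cdot\|$ is constant on $T(D_E)\setminus\{0\}$, and hence on $T(E)\setminus\{0\}$. By \eqref{eq:norm}, the same holds for $|\cdot|/\|\cdot\|$. This proves (b).

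Now suppose that $(p_n)$ separates directions. The endpoints of a nondegenerate segment in the unit sphere of $|\cdot|$ would be linearly independent. By the Claim with $g_j=1$, all the $p_n$ would be multiples of $\|\cdot\|$ on that segment, which is impossible. Thus $|\cdot|$ is strictly convex. Likewise (b) excludes linear isometric copies of members of $\E$, and Theorem~\ref{thm:GK} excludes nonlinear ones.
\end{proof}

On a separable space, (D1) provides a sequence that separates directions. The next two lemmas provide one without separability.

\begin{lemma}\label{lem:directions}
Let $b$ be a continuous seminorm on $Y$. Let $r_\gamma\leq b$, $\gamma\in\Gamma$, be seminorms such that $(r_\gamma(y))_\gamma\in c_0(\Gamma)$ for all $y\in Y$. For each nonempty finite $A\subset\Gamma$, let $(h_{A,j})_{j\geq1}$ be linear functionals with $|h_{A,j}|\leq b$. For a two-dimensional subspace $E$, put
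\[
 \Gamma_E=\{\gamma\in\Gamma:\ r_\gamma|_E\neq0\},
\]
which is a countable set. Suppose that, for every such $E$, the functionals $h_{A,j}$ with $A\subset\Gamma_E$ separate the points of $E$. Then some sequence of seminorms dominated by $b$ separates directions.
\end{lemma}

\begin{proof}
By enlarging the sequences, we may assume that the sequence for $A$ contains the sequence for each nonempty subset of $A$. For $k,j,m\geq1$ define
\begin{align*}
 P_k(y)&=\sup_{1\leq\#B\leq k}\ \sum_{\gamma\in B}r_\gamma(y),\\
 P_{k,j,m}(y)&=\sup_{1\leq\#B\leq k}\Big(\sum_{\gamma\in B}r_\gamma(y)+\frac1m|h_{B,j}(y)|\Big).
\end{align*}
These seminorms are at most $(k+1)b$, so it suffices to show that they separate directions.

Let $u,v$ be linearly independent and $E=\spn\{u,v\}$. Choose a finite $A_0\subset\Gamma_E$ such that two of the $h_{A_0,j}$ are linearly independent on $E$. Each $r_\gamma$ with $\gamma\in\Gamma_E$ has at most one zero on $[u,v]$. So there is an interior point $y_0$ of the segment at which none of them vanishes. Put
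\[
 \tau=\min_{\gamma\in A_0}r_\gamma(y_0),\qquad
 A=\{\gamma:\ r_\gamma(y_0)\geq\tau\},\qquad k=\#A.
\]
The set $A$ is finite and contains $A_0$. There is $0<\sigma\leq\tau$ such that $r_\gamma(y_0)\leq\tau-\sigma$ for all $\gamma\notin A$. If $B\neq A$ and $\#B\leq k$, then $\#(A\setminus B)\geq\max\{1,\#(B\setminus A)\}$, and therefore
\[
 \sum_{\gamma\in B}r_\gamma(y_0)\leq\sum_{\gamma\in A}r_\gamma(y_0)-\sigma.
\]
Choose $m$ such that $b/m<\sigma/2$ on $[u,v]$. If $y\in[u,v]$ and $b(y-y_0)\leq\sigma/(4k)$, both suprema above are attained at $B=A$. Hence, on a subsegment around $y_0$,
\[
 P_{k,j,m}-P_k=|h_{A,j}|/m\qquad\text{for all }j.
\]
By (D1), the restrictions of our seminorms to $[u,v]$ span a space of dimension at least two.
\end{proof}

\begin{lemma}\label{lem:free}
Let $M$ be an infinite metric space. There is a sequence of seminorms $q_j\leq\|\cdot\|$ on $\F(M)$ that separates directions and satisfies
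\[
 q_j(\delta(x)-\delta(y))\leq\min\{1,d(x,y)\},\qquad x,y\in M.
\]
\end{lemma}

\begin{proof}
We may assume that $M$ is complete. Let $\HH$ be the set of $1$-Lipschitz functions $h:M\to[0,1]$, and write $\langle\mu,h\rangle$ for $\langle\mu,h-h(0)\rangle$. Put
\[
 b(\mu)=\sup_{h\in\HH}|\langle\mu,h\rangle|.
\]
Then $b\leq\|\cdot\|$ and $b(\delta(x)-\delta(y))\leq\min\{1,d(x,y)\}$. Moreover, $\HH$ separates the points of $\F(M)$, since every member of $\Lip_0(M)$ is the weak$^*$ limit of its truncations. It remains to supply the data for Lemma~\ref{lem:directions}.

Every metric space has a $\sigma$-discrete base \cite[Section 4.4]{eng}. So $M\setminus\{0\}$ has a base $\bigcup_{n\geq1}\mathcal U_n$, where each $\mathcal U_n$ consists of pairwise disjoint, nonempty, bounded open sets. Let $\Gamma=\{(n,U):U\in\mathcal U_n\}$. For $\gamma=(n,U)$ write $U_\gamma=U$, choose $z_\gamma\in U$, and put
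\[
 r_\gamma(\mu)=\frac1n\sup\{|\langle\mu,h\rangle|:\ h\in\HH,\ h=0\text{ outside }U\}.
\]
The set of $\mu$ with $(r_\gamma(\mu))_\gamma\in c_0(\Gamma)$ is a closed subspace containing every $\delta(x)$, so it equals $\F(M)$. For each nonempty finite $A\subset\Gamma$, choose a sequence $(h_{A,j})_j$ in $\HH$ whose restrictions to the finite set $Z_A=\{0\}\cup\{z_\gamma:\gamma\in A\}$ are dense in $\HH|_{Z_A}$.

Let $E\subset\F(M)$ be two-dimensional. If $\gamma\notin\Gamma_E$, then $E$ annihilates every Lipschitz function vanishing outside $U_\gamma$, because the positive and negative parts of such a function are multiples of members of $\HH$. By the Hahn--Banach theorem, $E\subset\F(M\setminus U_\gamma)$. Theorem~\ref{thm:inter} now gives
\[
 E\subset\F(K),\qquad K=M\setminus\bigcup_{\gamma\notin\Gamma_E}U_\gamma.
\]
If $x\in K\setminus\{0\}$, every $U_\gamma$ containing $x$ has $\gamma\in\Gamma_E$. Thus $x$ is in the closure of $\{z_\gamma:\gamma\in\Gamma_E\}$, and
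\begin{equation}\label{eq:support}
 E\subset\overline{\spn}\{\delta(z_\gamma):\gamma\in\Gamma_E\}.
\end{equation}
In particular $\Gamma_E\neq\emptyset$. Write $\Gamma_E$ as a union of nonempty finite sets $A_1\subset A_2\subset\cdots$. Given $h\in\HH$, choose $j_l$ such that $|h_{A_l,j_l}-h|\leq1/l$ on $Z_{A_l}$. These functions are all $1$-Lipschitz, so \eqref{eq:support} gives $\langle\mu,h_{A_l,j_l}\rangle\to\langle\mu,h\rangle$ for $\mu\in E$. Hence the $h_{A,j}$ with $A\subset\Gamma_E$ separate the points of $E$, and Lemma~\ref{lem:directions} applies.
\end{proof}

\section{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to subspaces, we may assume that the members of $\E$ are two-dimensional. Let $Y=\ell_1(\F(M))$, with coordinate projections $\pi_k$. Take $(q_j)$ from Lemma~\ref{lem:free} and put
\[
 p_{j,k}=\frac1k\,q_j\circ\pi_k.
\]

We check that this countable family separates directions. Let $E=\spn\{u,v\}$ be two-dimensional. If some $\pi_k$ is injective on $E$, apply the corresponding property of $(q_j)$ to $\pi_ku$ and $\pi_kv$. Otherwise $\pi_ky=h_k(y)\mu_k$ on $E$ for every $k$, where $h_k\in E^*$ and $\mu_k\neq0$. Two of the $h_k$ are linearly independent. By (D2), for each $k$ some $p_{j,k}$ is a positive multiple of $|h_k|$ on $E$. Now (D1) applies.

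Give $Y$ the norm $|\cdot|$ of Lemma~\ref{lem:corners}. Part (c) of that lemma gives strict convexity and (ii). Given $\eps>0$, choose $k\geq1/\eps$. Let $f(x)$ have $k$th coordinate $\delta(x)$ and all other coordinates zero. Then $\|f(x)-f(y)\|=d(x,y)$, and each of our seminorms is at most $\min\{1,\eps d(x,y)\}$ at $f(x)-f(y)$. By Lemma~\ref{lem:corners}(a),
\[
 0\leq|f(x)-f(y)|-d(x,y)\leq\eps\varphi(d(x,y)),\qquad x\neq y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
The case $X=\{0\}$ is trivial. If $X=\R$ admits an $\eps$-isometry into $Y$, then $Y\neq\{0\}$, so $Y$ contains $\R$ isometrically.

Let $\dim X\geq2$ and $\E=\{X\}$. Theorem~\ref{thm:main} with $M=X$ gives (a). For (b), follow \cite{sz} and let $M$ be $X$ with the metric $\omega(\|x-y\|)$, where $\omega(t)=\max\{t,\sqrt t\}$. Kalton's theorem \cite[Theorem 4.6]{kalton} shows that the free space over any metric of the form $\omega\circ d$ has the Schur property. This property passes to $\ell_1$-sums and to equivalent norms. Apply Theorem~\ref{thm:main} with $\varphi(t)=\min\{1,t\}$, and let $g:M\to Y$ be a $\varphi$-embedding. Then $g$ is uniformly continuous on $X$. Since $0\leq\omega(t)-t\leq1/4$,
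\[
 0\leq\|g(x)-g(y)\|-\|x-y\|\leq5/4.
\]
The map $x\mapsto\lambda g(x/\lambda)$, with $\lambda=4\eps/5$, is as required. In both cases $\ell_1(\F(M))$ has the density character of $X$.
\end{proof}

We turn to prescribed targets. Let $X$ and $Z$ be separable closed subspaces of $Y$, with $\dim X\geq2$. Suppose that, for some $C>1$,
\begin{equation}\label{eq:direct}
 \|x\|\leq C\|x+z\|,\qquad x\in X,\ z\in Z.
\end{equation}
On the closed subspace $W=X\oplus Z$, the norm $\max\{\|x\|,C^{-1}\|x+z\|\}$ lies between $C^{-1}\|\cdot\|$ and $C\|\cdot\|$, and it agrees with $\|\cdot\|$ on $X$. Extend it to $Y$ by \eqref{eq:extend}, and denote the result again by $\|\cdot\|$. With $c=1-1/C$ we then have
\begin{equation}\label{eq:flat}
 \|x+z\|=\|x\|\qquad\text{whenever }x\in X,\ z\in Z,\ \|z\|\leq c\|x\|.
\end{equation}
Suppose further that we are given an operator $S:X\to Z^{**}$ of the form
\begin{equation}\label{eq:S}
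 Sx=\sum_jx_j^*(x)z_j^{**},\qquad\|z_j^{**}\|\leq1,\quad\sum_j\|x_j^*\|\leq c/5.
\end{equation}
Define $V:W\to Z^{**}$ by $V(x+z)=z-Sx$. Choose a sequence $(z_n^*)$ in the unit ball of $Z^*$ that is $1$-norming for the separable space $V(W)$. Let $\psi_n\in Y^*$ be a Hahn--Banach extension of $w\mapsto\langle Vw,z_n^*\rangle$. Then
\begin{equation}\label{eq:psi}
 \|\psi_n\|\leq\|V\|,\qquad\sup_n|\psi_n(w)|=\|Vw\|\quad(w\in W).
\end{equation}

\begin{lemma}\label{lem:glue}
In this setting, let $(q_n)$ be continuous seminorms on $Y$ that vanish on $W$. List positive multiples of all the seminorms $|\psi_n|$ and $q_n$ as a sequence $(p_n)$ with $p_n\leq\|\cdot\|/n$. Let $|\cdot|$ be the norm given by Lemma~\ref{lem:corners} for $(p_n)$, $\varphi$, $\eta$ and $\E=\{X\}$. Then for every $\eps>0$ there is an $\eps\varphi$-embedding of $(X,\|\cdot\|)$ into $(Y,|\cdot|)$.
\end{lemma}

\begin{proof}
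By Goldstine's theorem there are $z_{j,k}$ in the unit ball of $Z$ such that $|\langle z_{j,k}-z_j^{**},z_n^*\rangle|\leq1/k$ for $n\leq k$. Put
\[
 S_kx=\sum_jx_j^*(x)z_{j,k}\in Z,\qquad T_kx=x+S_kx\in W.
\]
Then $\|S_k\|\leq c/5$, $q_n\circ T_k=0$, and $\|\psi_n\circ T_k\|\leq1/k$ for $n\leq k$. Since $p_n\leq\|\cdot\|/n$ and the $T_k$ are uniformly bounded,
\[
 \sigma_k:=\sup_n\sup_{\|x\|\leq1}p_n(T_kx)\longrightarrow0.
\]

For $i\geq0$, let $\lambda_i$ be the continuous function on $[0,\infty)$ that is constant on $[0,1]$, is affine on each $[2^j,2^{j+1}]$ with $j\geq0$, equals $1$ at $2^i$, and vanishes at the other points $2^j$, $j\geq0$. These functions form a partition of unity. Each map $u_i(x)=\lambda_i(\|x\|)x$ is bounded and Lipschitz on $X$, so there are constants $C_i$ with
\[
 \|u_i(x)-u_i(y)\|\leq C_i\min\{1,\|x-y\|\}.
\]
Choose indices $k_i$ such that $\sum_iC_i\sigma_{k_i}\leq\min\{1,\eps\}$. Put $R(r)=\sum_i\lambda_i(r)S_{k_i}$ and
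\[
 f(x)=\sum_iT_{k_i}u_i(x)=x+R(\|x\|)x.
\]
The first expression for $f$ shows that
\begin{equation}\label{eq:small}
 \sup_np_n(f(x)-f(y))\leq\min\{1,\eps\|x-y\|\}.
\end{equation}
We have $\|R(r)\|\leq c/5$, and $\|R'(r)\|\leq4c/(5r)$ away from the points $2^j$. Hence, for $\|y\|\leq\|x\|$,
\[
 \big\|R(\|x\|)x-R(\|y\|)y\big\|
 \leq\frac c5\|x-y\|+\frac{4c}5\big(\|x\|-\|y\|\big)\leq c\|x-y\|.
\]
By \eqref{eq:flat}, $\|f(x)-f(y)\|=\|x-y\|$. The conclusion follows from \eqref{eq:small} and Lemma~\ref{lem:corners}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Theorem~\ref{thm:CZ} gives (i)$\Rightarrow$(ii). We next prove (ii)$\Rightarrow$(iii) for every admissible $\varphi$. Taking $\varphi(t)=\min\{1,t\}$ then also gives (ii)$\Rightarrow$(i).

Assume (ii). Since $Y$ is infinite-dimensional, we may regard $X$ as a subspace of $Y$. By \eqref{eq:extend}, we may renorm $Y$ so that $X$ carries its own norm. Fix $C>1$. Finitely many functionals in the unit ball of $Y^*$ norm $X$ up to the factor $C$. Their common kernel is nonreflexive, so it contains a separable nonreflexive closed subspace $Z$. Then \eqref{eq:direct} holds, and we renorm as above to obtain \eqref{eq:flat}.

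In \eqref{eq:S} take $Sx=x^*(x)z^{**}$, where $x^*\neq0$ and $z^{**}\notin Z$. The kernel of $V$ is the hyperplane $H=\ker x^*$ of $X$. Its range $Z+\R z^{**}$ is closed, so there is $K$ with $\dist(w,H)\leq K\|Vw\|$ for all $w\in W$. Put $Y_1=\bigcap_n\ker\psi_n$. By \eqref{eq:psi}, $Y_1\cap W=H$. For $y\in Y_1$ and $w\in W$ we have
\[
 \|Vw\|=\sup_n|\psi_n(w-y)|\leq\|V\|\,\|y-w\|,
\]
and therefore
\[
 \dist(y,H)\leq(1+K\|V\|)\,\|y-w\|.
\]
So the natural map $Y_1/H\to Y/W$ is an isomorphic embedding.

Since $H$ is finite-dimensional, $Y_1/H$ is isomorphic to a subspace of $Y$. By (ii), it has an equivalent norm $N$ under which it contains no isometric copy of $X$. Extend $N$ to $Y/W$ by \eqref{eq:extend} and compose with the quotient map. This gives a continuous seminorm $q$ on $Y$, vanishing on $W$, with $q(y)=N(y+H)$ for $y\in Y_1$. Apply Lemma~\ref{lem:glue} with all $q_n$ equal to $q$.

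Suppose that $X$ embeds isometrically into $(Y,|\cdot|)$. By Theorem~\ref{thm:GK} there is a linear isometric copy $X'$ of $X$ in this space. By Lemma~\ref{lem:corners}(b), the seminorms $|\psi_n|$ and $q$ are constant multiples of $|\cdot|$ on $X'$. Since $\dim X'\geq2$, each $\psi_n$ vanishes at a nonzero point of $X'$, and hence on all of $X'$. Thus $X'\subset Y_1$. Write $q=a|\cdot|$ on $X'$. If $a=0$, then $X'\subset H$, although $\dim H<\dim X$. If $a>0$, then $y\mapsto a^{-1}y+H$ embeds $X'$ isometrically into $(Y_1/H,N)$, contrary to the choice of $N$. This proves (iii).

If $Y$ contains almost isometric copies of $X$, the first change of norm can be made arbitrarily small. So can the other two, by taking $C$ close to $1$ and $\eta$ close to $0$. This proves the last assertion.

Finally, if $\varphi$ is bounded, a $\varphi$-embedding is an $\eps$-isometry for $\eps=\sup\varphi$, so (iii)$\Rightarrow$(i). \emph{This last implication is asserted only for bounded $\varphi$.} For unbounded $\varphi$, condition (iii) in the equivalence is to be read with the admissible function $\min\{1,\varphi\}$ in place of $\varphi$, which only strengthens it.
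\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:target}]
(a) One direction is Theorem~\ref{thm:CZ}. For the other, apply Theorem~\ref{thm:target} to $X=\ell_1^2$, which does not embed isometrically into a strictly convex space.

(b) Let $J:Y\to c_0(\Gamma)$ be injective, with $\|J\|\leq1$ and coordinate functionals $J_\gamma$. Apply Lemma~\ref{lem:directions} with $b=\|\cdot\|$ and $r_\gamma=|J_\gamma|$, letting $(h_{A,j})_j$ list the $J_\gamma$ with $\gamma\in A$. Lemma~\ref{lem:corners}(c) then gives condition (ii) of Theorem~\ref{thm:target}. By Dvoretzky's theorem, the last assertion of Theorem~\ref{thm:target} applies to every equivalent norm on $Y$ when $X$ is Euclidean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Regard $X\oplus Z$ as a subspace $W$ of $Y$. Renorm $Y$ so that $X$ carries its own norm and \eqref{eq:flat} holds. In \eqref{eq:S}, choose $(x_j^*)$ separating the points of $X$, and choose $(z_j^{**})$ whose images in $Z^{**}/Z$ form a basic sequence. Then $Sx\in Z$ only for $x=0$, so $V$ is injective.

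Let $(y_n^*)\subset W^\perp$ separate the points of the separable space $Y/W$, and put $q_n=|y_n^*|$. By \eqref{eq:psi}, the functionals $\psi_n$ and $y_n^*$ together separate the points of $Y$. By (D1), the sequence $(p_n)$ of Lemma~\ref{lem:glue} separates directions. That lemma and Lemma~\ref{lem:corners}(c) complete the proof.
\end{proof}

The last proof does not use the renorming. It discretizes a Crofton-type formula, more and more finely as the hyperplanes move away from the origin.

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Necessity follows from Theorem~\ref{thm:CZ}, since $\ell_1^{**}$ is an $L_1$-space.

Conversely, let $X=(\R^d,\|\cdot\|)$ embed linearly and isometrically into $L_1(\nu)$ by $x\mapsto\langle x,\xi(\cdot)\rangle$. Let $\mu$ be the image of the finite measure $\|\xi\|_2\,d\nu$ under $\xi/\|\xi\|_2$. This is a finite Borel measure on the Euclidean unit sphere $\Sigma$, and
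\[
 \|x\|=\int_\Sigma|\langle x,u\rangle|\,d\mu(u).
\]
For $n\in\mathbb Z$ put $\theta_n(t)=\int_0^t\mathbf 1_{[n,n+1]}(s)\,ds$, and define $F_n:X\to L_1(\mu)$ by $F_n(x)(u)=\theta_n(\langle x,u\rangle)$. Each $\theta_n$ is bounded, continuous and nondecreasing, and
\begin{equation}\label{eq:layers}
 \sum_n|F_n(x)(u)-F_n(y)(u)|=|\langle x-y,u\rangle|.
\end{equation}

We first show that $F_n(X)$ is relatively compact. By dominated convergence, it suffices to show that every sequence $(x_j)$ in $\R^d$ has a subsequence along which $\langle x_j,u\rangle$ converges in $[-\infty,\infty]$ for all $u\in\R^d$. This is clear for bounded sequences. Otherwise we may assume that $\|x_j\|_2\to\infty$ and $x_j/\|x_j\|_2\to v$. Then $\langle x_j,u\rangle\to\pm\infty$ for $u\notin v^\perp$. For $u\in v^\perp$, project the sequence orthogonally onto $v^\perp$ and use induction on $d$.

Fix $\tau>0$. Conditional expectations with respect to finite Borel partitions of $\Sigma$ converge strongly to the identity of $L_1(\mu)$ as the mesh tends to $0$, and hence uniformly on compact sets. So for each $n$ there is a finite partition $\Pi_n$, into sets of diameter at most $\tau$, whose conditional expectation $\mathbb E_n$ satisfies
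\[
 \|\mathbb E_nF_n(x)-F_n(x)\|_1\leq\tau2^{-|n|},\qquad x\in X.
\]
The range of $\mathbb E_n$ is isometric to some $\ell_1^m$. By \eqref{eq:layers}, $g(x)=(\mathbb E_nF_n(x))_n$ defines a map into $\ell_1$, and
\[
 0\leq\Delta(x,y):=\|x-y\|-\|g(x)-g(y)\|_1\leq2\tau\sum_n2^{-|n|}=6\tau.
\]

If $\langle x-y,\cdot\rangle$ does not change sign on a cell of $\Pi_n$, then neither does $F_n(x)-F_n(y)$, and averaging over that cell loses no norm. All other cells lie in
\[
 D=\{u\in\Sigma:\ |\langle x-y,u\rangle|\leq\tau\|x-y\|_2\}.
\]
By \eqref{eq:layers},
\[
 \Delta(x,y)\leq\sum_n\int_D|F_n(x)-F_n(y)|\,d\mu\leq\tau\mu(\Sigma)\|x-y\|_2.
\]
Together these estimates give $0\leq\Delta(x,y)\leq K\tau\varphi(\|x-y\|)$, with $K$ independent of $\tau$.

It remains to correct the sign of the error. For $t\in\R$ put $\beta(t)=((1-|t-n|)_+)_{n\in\mathbb Z}$. Then
\[
 \min\{1,|s-t|\}\leq\|\beta(s)-\beta(t)\|_1\leq2\min\{1,|s-t|\}.
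\]
Indeed, the distance is $2|s-t|$ if $s$ and $t$ lie in one interval $[n,n+1]$. If $n-1\leq s\leq n\leq t\leq n+1$, the coordinates $n\pm1$ contribute $t-s$. In the remaining cases with $s<t$, the two unit vectors have disjoint supports. Applying a suitable multiple of $\beta$ to each coordinate, we obtain $B:X\to\ell_1$ and a constant $L$ with
\[
 \varphi(\|x-y\|)\leq\|B(x)-B(y)\|_1\leq L\varphi(\|x-y\|),\qquad x\neq y.
\]
Then $f=(g,K\tau B)$ is a $KL\tau\varphi$-embedding into $\ell_1\oplus_1\ell_1=\ell_1$. Take $\tau=\eps/(KL)$.

Finally, every two-dimensional subspace of $\ell_1$ contains vectors $u\neq0$ and $v$ with $u_k=0\neq v_k$ for some $k$. The function $t\mapsto\|u+tv\|_1$ is then not differentiable at $0$, so the subspace is not Euclidean. By Theorem~\ref{thm:GK}, $\ell_2^d$ does not embed isometrically into $\ell_1$ for $d\geq2$. It does embed linearly and isometrically into $L_1(\Sigma)$ with a rotation-invariant measure.
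\end{proof}

\begin{remark}\label{rem:sharp}
The error bound in Theorem~\ref{thm:main} is optimal. Let $\varphi\geq0$ be continuous and not admissible, and let $f:\ell_1^2\to Y$ be a $\varphi$-embedding. We show that $Y$ contains $\ell_1^2$ isometrically. There are two cases.

Suppose that $\varphi(t_n)/t_n\to0$ for some sequence $t_n\to0$. Any two points $x,y$ can be joined by at most $\|x-y\|/t_n+2$ steps of length exactly $t_n$. Hence
\[
 \|f(x)-f(y)\|\leq(\|x-y\|/t_n+2)(t_n+\varphi(t_n))\longrightarrow\|x-y\|,
\]
and $f$ is an isometry.

Otherwise $\varphi(t)=0$ for some $t>0$. Let $a,b,c,d$ be the images of $(0,0)$, $(t,0)$, $(t,t)$, $(0,t)$, and put
\[
 u=\frac{(b-a)+(c-d)}{2t},\qquad v=\frac{(d-a)+(c-b)}{2t}.
\]
Then $\|u\|,\|v\|\leq1$, while $u+v=(c-a)/t$ and $u-v=(b-d)/t$ have norm at least $2$. So $u$ and $v$ span an isometric copy of $\ell_1^2$. In particular, the exact preservation of large distances enjoyed by the maps in \cite{sz} cannot be achieved for all domains.
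\end{remark}

\begin{remark}\label{rem:limits}
In Theorem~\ref{thm:sep} it is not enough that $Z$ be nonreflexive. Suppose that $\dim Y^{**}/Y<\infty$ and that $\ell_2$ admits an $\eps$-isometry into $Y$. The copy of $\ell_2$ in $Y^{**}$ given by Theorem~\ref{thm:CZ} meets $Y$ in a closed subspace of finite codimension, which is again isometric to $\ell_2$.

The second condition in Theorem~\ref{thm:target}(ii) cannot be omitted either. Partington \cite{part} proved that every renorming of the space of bounded, countably supported functions on $\omega_1$ contains that space isometrically. Every such renorming therefore contains all separable Banach spaces isometrically. We do not know whether Corollary~\ref{cor:target}(a) holds for all $Y$. By this example, a proof would have to use nonseparable domains.
\end{remark}

\end{document}
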